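\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\DD}{\mathscr D}
\newcommand{\MM}{\mathscr M}
\newcommand{\Leb}{\mathscr L}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\res}{\mathbin{\vrule height 7pt width .5pt depth 0pt\vrule height .5pt width 6pt depth 0pt}}

\begin{document}

\title[Rank-one theorem for vector fields]{Rank-one theorem for H\"ormander vector fields and a smooth counterexample}
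\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Alberti's rank-one theorem to maps with bounded variation along any family of smooth vector fields satisfying H\"ormander's condition, and along any family of real-analytic or quasi-analytic vector fields. We also show that the theorem fails for general smooth, linearly independent vector fields, already in $\R^3$. This answers a question of Don, Massaccesi and Vittone.
\end{abstract}

\maketitle

\section{Introduction}
The derivative of a vector-valued map with bounded variation cannot concentrate on a Lebesgue negligible set in an arbitrary way: the density of its singular part with respect to the total variation is almost everywhere a matrix of rank one. This is a theorem of G.~Alberti \cite{Alb}. G.~De~Philippis and F.~Rindler \cite{DPR} later deduced it from a structure theorem for measures solving linear PDEs, and A.~Massaccesi and D.~Vittone \cite{MV} gave a short geometric proof. A version for RCD spaces is in \cite{ABP}.

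Let $X=(X_1,\dots,X_m)$ be a family of $C^\infty$ vector fields on an open set $\Omega\subset\R^n$. A map $u\in L^1_{loc}(\Omega,\R^d)$ belongs to $BV_{X,loc}(\Omega,\R^d)$ if the distribution $D_Xu:=(X_1u,\dots,X_mu)$ is a Radon measure with values in $\R^{d\times m}$. We write $D_Xu=\si_u|D_Xu|$ for its polar decomposition and $D_X^su$ for its singular part with respect to $\Leb^n$. We say that $X$ has the \emph{rank-one property} if, for every $d$ and every such $u$, the matrix $\si_u$ has rank one $|D^s_Xu|$-a.e.

S.~Don, A.~Massaccesi and D.~Vittone \cite{DMV} asked whether every family of linearly independent vector fields has this property. They proved it for the horizontal fields of Carnot groups that satisfy an algebraic assumption and a rectifiability assumption. The latter is now known to hold in every Carnot group \cite{Ver}, while the former excludes, for instance, the first Heisenberg group. Recently G.~De~Philippis, A.~Gervani, A.~Massaccesi and D.~Vittone \cite{DGMV} obtained the rank-one property in all Carnot groups. To our knowledge this is the most general result on the question so far.

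We first remove the group structure. The family $X$ satisfies \emph{H\"ormander's condition} at $x$ if its iterated brackets, among which we count the $X_i$ themselves, span $\R^n$ at $x$.

\begin{theorem}\label{t:hormander}
Let $X$ be a family of smooth vector fields satisfying H\"ormander's condition at every point of $\Omega$, and let $u\in BV_{X,loc}(\Omega,\R^d)$. Then $\si_u(x)$ has rank one for $|D^s_Xu|$-a.e. $x\in\Omega$.
\end{theorem}

Neither linear independence nor equiregularity is assumed. The statement is local, so it holds on every smooth sub-Riemannian manifold with a smooth volume, which is the setting of \cite{AGM}.

In full generality, however, the question of \cite{DMV} has a negative answer. To state this in a sharp form, call \emph{weight} a sequence $M=(M_k)_{k\geq0}$ of positive numbers with $M_0=1$ and $M_k^2\leq M_{k-1}M_{k+1}$, and set
\[
\|f\|_M:=\sup_\alpha\frac{\|\partial^\alpha f\|_\infty}{M_{|\alpha|}} .
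\]
The weight is \emph{quasi-analytic} if $\sum_kM_k/M_{k+1}=\infty$. We denote points of $\R^{m+1}$ by $(x,z)\in\R^m\times\R$ and the $m\times m$ identity matrix by $I_m$.

\begin{theorem}\label{t:counter}
Let $m\geq2$, $\ep>0$ and let $M$ be a weight that is not quasi-analytic. There exist smooth vector fields
\[
X_i=\partial_{x_i}+a_i(x,z)\,\partial_z,\qquad \|a_i\|_M<\ep,\qquad i=1,\dots,m,
\]
on $\R^{m+1}$, a compact, totally disconnected set $K$ with $\Leb^{m+1}(K)=0$, and a nonzero measure $\mu\geq 0$ concentrated on $K$, such that:
\begin{itemize}
\item[(i)] there is a continuous, compactly supported $u\in BV_{X,loc}(\R^{m+1},\R^m)$ with $D^s_Xu=I_m\,\mu$;
\item[(ii)] H\"ormander's condition holds at every point outside $K$;
\item[(iii)] the Carnot--Carath\'eodory distance of $X$ is finite and induces the Euclidean topology on $\R^{m+1}$.
\end{itemize}
\end{theorem}

Since $D_X^s(\Xi u)=\Xi\mu$ for every $\Xi\in\R^{d\times m}$, no algebraic restriction on the singular part survives. Adding dummy variables, one gets $m$ linearly independent fields in $\R^n$ without the rank-one property whenever $2\leq m<n$. This is the whole possible range: the case $m=1$ is trivial, and $n$ independent fields satisfy H\"ormander's condition.

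The next result locates the points where such a failure can occur. For an arbitrary smooth family $X$, let $r(x)$ be the dimension of the space spanned at $x$ by the iterated brackets. We say that $x$ has
\begin{itemize}
\item \emph{property $\mathscr I$} (integrability) if it lies on an embedded submanifold of dimension $r(x)$ to which all the $X_i$ are tangent;
\item \emph{property $\mathscr F$} (finite order) if some minor of order $r(x)+1$ of a matrix whose columns are iterated brackets does not vanish to infinite order at $x$.
\end{itemize}

\begin{theorem}\label{t:general}
Let $X$ be any family of smooth vector fields on $\Omega$ and let $u\in BV_{X,loc}(\Omega,\R^d)$. Then $\si_u$ has rank one at $|D^s_Xu|$-a.e. point having property $\mathscr I$ or property $\mathscr F$.
\end{theorem}

Property $\mathscr I$ holds everywhere if $r$ is locally constant, by Frobenius' theorem. More generally, by \cite{Her}, it holds everywhere if the $C^\infty$-module spanned by the brackets is locally finitely generated.

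Theorems \ref{t:counter} and \ref{t:general} also give the exact regularity under which no assumption on the brackets is needed. The Denjoy--Carleman class $C^M$ consists of the smooth functions that satisfy, on each compact set, $|\partial^\alpha f|\leq C^{|\alpha|+1}M_{|\alpha|}$ for some $C$ and all $\alpha$.

\begin{corollary}\label{c:DC}
Let $M$ be a weight. All families of vector fields with coefficients in $C^M$ have the rank-one property if and only if $M$ is quasi-analytic. In particular, the property holds for all real-analytic families, and it fails in every Gevrey class of order greater than one.
\end{corollary}

As in \cite{DPR,DGMV}, the proof of Theorem \ref{t:hormander} combines a curl-type identity with a weak $(1,1)$ estimate. Those papers argue by blow-up, and \cite{DGMV} inverts a hypoelliptic operator by harmonic analysis on the group. We use neither tangent measures nor an approximating group. An algebraic fact, Lemma \ref{l:algebra}, turns the curl-type identity into an equation for a power of the sub-Laplacian, whose heat kernel is well understood for all H\"ormander families. The singular part of a solution is then estimated through the tail of its maximal function, by a reverse weak-type inequality that goes back to E.~M.~Stein \cite{Ste}. In Euclidean space, a similar use of maximal functions appears in \cite[Theorem 4.10]{Nuc}. Lemma \ref{l:algebra} is proved in Appendix \ref{s:appendix}.

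Theorem \ref{t:counter} is obtained by an iteration that doubles the derivative on half of a set and cancels it on the other half. Each step needs a uniformly small map $w$ with $D_Xw$ close to $\pm I_m$, which is impossible for Euclidean gradients. We take $w$ affine in $x$ on small cubes, with an additive constant that oscillates quickly in $z$. Between two cubes the integral curves are shifted slightly in $z$, and this resets the constant at almost no cost. The shifts can be as small as we wish, so the fields converge in $C^\infty$, in the spirit of the constructions of D.~V.~Anosov and A.~B.~Katok \cite{AK}.

We do not claim that properties $\mathscr I$ and $\mathscr F$ characterize the individual families with the rank-one property, and we do not treat H\"ormander families of finite smoothness.

\section{Preliminaries on vector fields}\label{s:prelim}
All vector fields are smooth and all measures are Radon. We write $|E|$ for the Lebesgue measure of $E$, $\chi_E$ for its characteristic function and $\|\nu\|$ for the total mass of $|\nu|$. \emph{Negligible} means Lebesgue negligible. Differential operators act on distributions through their formal adjoints, and $Y^*\varphi=-\dive(\varphi Y)$ for a vector field $Y$.

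If $\Psi$ is a diffeomorphism and $\widetilde X$ is the pull-back of $X$, then
\[
D_Xu=\Psi_\#\big(|\det\nabla\Psi|\,D_{\widetilde X}(u\circ\Psi)\big).
\]
We may therefore change coordinates freely when studying the rank of $\si_u$.

\subsection{Algebraic facts}
Let $\DD_l$ be the space of linear combinations, with smooth coefficients, of the operators $X_{i_1}\cdots X_{i_h}$ with $0\leq h\leq l$. Let $\MM_l$ be the space of finite sums of distributions $P\nu$, where $P\in\DD_l$ and $\nu$ is a real measure. By the Leibniz rule,
\begin{equation}\label{e:rules}
\DD_j\DD_l\subset\DD_{j+l},\qquad \DD_l^*=\DD_l,\qquad [\DD_l,\DD_0]\subset\DD_{l-1},\qquad \DD_j\MM_l\subset\MM_{j+l}.
\end{equation}
In any associative algebra, with $\ad_\xi a:=\xi a-a\xi$, one has
\begin{equation}\label{e:binomial}
\xi^Na=\sum_{i=0}^N\binom Ni(\ad_\xi^ia)\,\xi^{N-i}.
\end{equation}

We say that $X$ has \emph{step at most $s$} if its brackets of length at most $s$ span $\R^n$ at every point. Under H\"ormander's condition this holds locally for some $s$. Every vector field $Z$ is then a combination of these brackets with smooth coefficients, so that
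\begin{equation}\label{e:anyfield}
Z=\sum_{j=1}^mP_jX_j\quad\text{with }P_j\in\DD_{s-1};\qquad\text{in particular }Z\in\DD_s.
\end{equation}

\begin{lemma}\label{l:algebra}
If $X$ has step at most $s$, there is an integer $k\geq s$ such that
\[
\DD_{2k}=\sum_{j=1}^m\DD_{2k-s}X_j^s+\DD_{2k-1}.
\]
\end{lemma}

\subsection{Metric facts}\label{s:metric}
In this subsection $X$ is a family satisfying H\"ormander's condition on a flat torus $\T$. The Carnot--Carath\'eodory distance $\dd(x,y)$ is the least time needed to join $x$ to $y$ by a curve with $\dot\gamma=\sum_ic_iX_i(\gamma)$ and $\sum_ic_i^2\leq1$. We denote its balls by $B(x,r)$. By \cite{NSW},
\begin{equation}\label{e:doubling}
|B(x,2r)|\leq C|B(x,r)|\qquad\text{for all }x\in\T,\ r>0.
\end{equation}
Given $c>0$, set $G_t(x,y):=|B(y,\sqrt t)|^{-1}e^{-c\,\dd(x,y)^2/t}$. Summing over dyadic annuli and using \eqref{e:doubling}, one obtains
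\begin{equation}\label{e:gauss}
\int_{\{x:\,\dd(x,y)\geq r\}}G_t(x,y)\,dx\leq Ce^{-cr^2/(2t)}\quad(r\geq0),\qquad \int_\T G_t(x,y)\,dy\leq C.
\end{equation}
In the same way, $\sup_t\int G_t(x,y)|f(y)|\,dy$ is bounded by a multiple of the Hardy--Littlewood maximal function of $f$ at $x$.

The semigroup $\exp(-t\sum_iX_i^*X_i)$ has a smooth, symmetric kernel $h_t\geq 0$ with $\int h_t(x,y)\,dy=1$. We use the following estimates of D.~Jerison and A.~S\'anchez-Calle \cite{JSC}, valid for $0<t\leq1$. For each $P\in\DD_l$ there are $C,c>0$ such that $|P_yh_t(x,y)|\leq Ct^{-l/2}G_t(x,y)$. Moreover, $h_t(x,y)\geq C^{-1}|B(x,\sqrt t)|^{-1}e^{-C\dd(x,y)^2/t}$ for some $C$.

Set $L:=1+\sum_iX_i^*X_i$ and $H_t:=e^{-tL}$, with kernel $p_t=e^{-t}h_t$. For $t\geq1$ the semigroup law gives $|P_yh_t|\leq\sup|P_yh_1|$. Since $\dd$ is bounded, we conclude that
\begin{align}
|P_yp_t(x,y)|&\leq Ct^{-l/2}e^{-t/2}G_t(x,y)&&\text{for }P\in\DD_l\text{ and all }t>0,\label{e:upper}\\
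p_t(x,y)&\geq C^{-1}|B(x,\sqrt t)|^{-1}&&\text{if }\dd(x,y)\leq\sqrt t\leq1.\label{e:lower}
\end{align}
The constants in \eqref{e:upper} depend on $P$. In particular, $f\mapsto\sup_t|H_tf|$ is bounded on $L^2(\T)$.

We also need the Calder\'on--Zygmund theorem on doubling spaces; see \cite[Chapitre III]{CW} and, for vector-valued kernels, \cite{GLY}.

\begin{theorem}\label{t:CZ}
Let $\mathcal B$ be a finite-dimensional normed space, let $\mathcal K:\T\times\T\to\mathcal B$ be continuous, and set $Tf(x):=\int\mathcal K(x,y)f(y)\,dy$. Assume that $T:L^2(\T)\to L^2(\T,\mathcal B)$ has norm at most $C_0$ and that
\[
\int_{\{x:\,\dd(x,y)\geq2\dd(y,y')\}}\|\mathcal K(x,y)-\mathcal K(x,y')\|_{\mathcal B}\,dx\leq C_0\qquad\text{for all }y,y'.
\]
Then $\la|\{\|Tf\|_{\mathcal B}>\la\}|\leq C\|f\|_{1}$ for all $\la>0$, where $C$ depends only on $C_0$ and on the constant in \eqref{e:doubling}.
\end{theorem}

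\section{Singular measures and maximal functions}\label{s:maximal}
The goal of this section is Proposition \ref{p:singular}. For the two lemmas that precede it we keep the setting of Section \ref{s:metric}. Fix an integer $k\geq1$. For $t>0$ the operator $\Gamma_t:=H_tL^{-k}$ has kernel
\[
\Gamma_t(x,y)=\frac1{(k-1)!}\int_t^\infty(\tau-t)^{k-1}p_\tau(x,y)\,d\tau .
\]
It acts on distributions, and $\Gamma_tL^k=H_t$. By \eqref{e:upper}, for $S\in\DD_l$,
\begin{equation}\label{e:Gamma}
\sup_{t>0}|S_y\Gamma_t(x,y)|\leq C\int_0^\infty\tau^{k-1-l/2}e^{-\tau/2}G_\tau(x,y)\,d\tau.
\end{equation}

\begin{lemma}\label{l:weak}
Let $\nu$ be a real measure on $\T$.
\begin{itemize}
\item[(i)] If $P\in\DD_{2k-1}$, then $\sup_{t>0}|\Gamma_tP\nu|\in L^1(\T)$.
\item[(ii)] If $P\in\DD_{2k}$, then $\la|\{\sup_{t>0}|\Gamma_tP\nu|>\la\}|\leq C\|\nu\|$ for all $\la>0$, with $C$ independent of $\nu$ and $\la$.
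\end{itemize}
\end{lemma}

\begin{proof}
We have $\Gamma_tP\nu(x)=\int P_y^*\Gamma_t(x,y)\,d\nu(y)$. Statement (i) follows from \eqref{e:Gamma} with $l=2k-1$ and from \eqref{e:gauss}, because $\tau^{-1/2}e^{-\tau/2}$ is integrable. Let now $P\in\DD_{2k}$.

\emph{Step 1: the $L^2$ bound.} By \eqref{e:upper}, the symmetry of $p_t$, \eqref{e:gauss} and Schur's test, $SH_t$ has norm at most $Ct^{-l/2}$ on $L^2$ for $S\in\DD_l$. For $j\geq0$ let $V_j\subset L^2$ be the spectral subspace of $L$ associated with $[4^j,4^{j+1})$. Each $v\in V_j$ equals $H_{4^{-j}}v'$ with $\|v'\|_2\leq e^4\|v\|_2$. Hence $v$ is smooth and $\|Sv\|_2\leq C2^{jl}\|v\|_2$.

Let $f=\sum f_j$ be a finite sum with $f_j\in V_j$. Then $v_j:=L^{-k}f_j\in V_j$ satisfies $\|v_j\|_2\leq4^{-jk}\|f_j\|_2$. Taking $S=PP^*\in\DD_{4k}$ we get, for $i\leq j$,
\[
|\langle P^*v_i,P^*v_j\rangle|=|\langle PP^*v_i,v_j\rangle|\leq C4^{-k(j-i)}\|f_i\|_2\|f_j\|_2 .
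\]
Summing over $i$ and $j$ gives $\|P^*L^{-k}f\|_2\leq C\|f\|_2$. Such $f$ are dense in $L^2$, so by duality $\|L^{-k}P\varphi\|_2\leq C\|\varphi\|_2$ for smooth $\varphi$. Therefore
\[
\Big\|\sup_t|\Gamma_tP\varphi|\Big\|_2=\Big\|\sup_t|H_tL^{-k}P\varphi|\Big\|_2\leq C\|\varphi\|_2.
\]

\emph{Step 2: regularity of the kernel.} Let $r:=\dd(y,y')>0$ and let $\gamma:[0,r]\to\T$ be a geodesic from $y$ to $y'$. If $\dd(x,y)\geq2r$, every point of $\gamma$ is at distance at least $r$ from $x$. We integrate \eqref{e:Gamma} along $\gamma$, with $S=X_iP^*\in\DD_{2k+1}$, and then use \eqref{e:gauss}. This gives
\begin{multline*}
\int_{\{\dd(x,y)\geq2r\}}\sup_t|P^*_y\Gamma_t(x,y)-P^*_y\Gamma_t(x,y')|\,dx\\
\leq Cr\int_0^\infty\tau^{-3/2}e^{-cr^2/(2\tau)}\,d\tau,
\end{multline*}
and the right-hand side is a finite constant independent of $r$.

\emph{Step 3: conclusion.} For a finite set $F\subset(0,\infty)$, Theorem \ref{t:CZ} applies to the kernel $(P_y^*\Gamma_t(x,y))_{t\in F}$ with values in $\ell^\infty(F)$, with constants independent of $F$. This kernel is continuous, so the weak-type inequality passes from functions to measures by mollification. Finally let $F$ increase to the positive rationals; this suffices because $\Gamma_tP\nu(x)$ is continuous in $t$.
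\end{proof}

The next lemma is a form of the reverse weak-type inequality of \cite{Ste}.

\begin{lemma}\label{l:reverse}
There is $C>0$ such that every measure $\omega\geq0$ concentrated on a compact negligible set $K\subset\T$ satisfies
\[
\omega(K)\leq C\liminf_{\la\to\infty}\la\Big|\Big\{\sup_{t>0}H_t\omega>\la\Big\}\Big|.
\]
\end{lemma}

\begin{proof}
Fix $\la>\omega(K)/\inf_x|B(x,1/2)|$ and an open set $O\supset K$. For $x\in K$ consider the radii $r$ such that $\omega(B(x,r))>\la|B(x,r)|$. They are all smaller than $1/2$.

If there are none, choose $r_x\in(0,1/2)$ with $B(x,r_x)\subset O$. Otherwise let $r_x$ be one of them, larger than half of their supremum. In this second case, \eqref{e:lower} with $\sqrt t=2r_x$ and \eqref{e:doubling} give
\[
H_t\omega(y)\geq\frac{\omega(B(x,r_x))}{C|B(x,3r_x)|}>c_1\la\qquad\text{for all }y\in B(x,r_x),
\]
where $c_1>0$ depends only on $X$. In both cases $\omega(B(x,5r_x))\leq\la|B(x,5r_x)|$.

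By the $5r$-covering lemma there are disjoint balls $B(x_i,r_{x_i})$ such that the balls $B(x_i,5r_{x_i})$ cover $K$. Thus
\[
\omega(K)\leq C\la\sum_i|B(x_i,r_{x_i})|\leq C\la\Big|\Big\{\sup_tH_t\omega>c_1\la\Big\}\Big|+C\la|O|.
\]
Let first $|O|\to0$ and then $\la\to\infty$.
\end{proof}

We now return to an open set $\Omega\subset\R^n$.

\begin{proposition}\label{p:singular}
Let $X$ satisfy H\"ormander's condition in $\Omega$, and let $x_0\in\Omega$, $k\geq1$ and $P_1,\dots,P_q\in\DD_{2k}$. There exist a neighborhood $U$ of $x_0$ and $C>0$ with the following property. If $\mu,\nu_1,\dots,\nu_q$ are real measures on $\Omega$ such that
\begin{equation}\label{e:PDE}
\Big(\sum_{i=1}^mX_i^*X_i\Big)^k\mu-\sum_{h=1}^qP_h\nu_h\in\MM_{2k-1},
\end{equation}
then $|\mu|(E)\leq C\sum_h|\nu_h|(E)$ for every negligible Borel set $E\subset U$.
\end{proposition}

\begin{proof}
Take Euclidean balls $U\Subset U'\Subset U''\Subset\Omega$ centered at $x_0$ and regard $U''$ as a subset of a large torus $\T$. Let $\eta\in C_c^\infty(U'')$ equal $1$ on $U'$. Let $\eta'\in C^\infty(\T)$ vanish on $U$ and equal $1$ outside $U'$. The fields $\eta X_1,\dots,\eta X_m,\eta'\partial_1,\dots,\eta'\partial_n$ satisfy H\"ormander's condition on $\T$, and we apply the previous lemmas to them. On $U$ we have $L=1+\sum_iX_i^*X_i$, and each $P_h$ agrees there with a fixed element of the class $\DD_{2k}$ of $\T$, which we denote again by $P_h$.

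By the Hahn decomposition, inner regularity and a change of sign, it is enough to consider a compact negligible set $K\subset U$ such that $\omega:=\mu\res K\geq0$. Let $\theta\in C_c^\infty(U)$ satisfy $0\leq\theta\leq1$ and $\theta=1$ on $K$. Multiplying \eqref{e:PDE} by $\theta$ and using \eqref{e:rules}, we obtain on $\T$
\[
L^k(\theta\mu)=\sum_hP_h(\theta\nu_h)+\psi\qquad\text{for some }\psi\in\MM_{2k-1}.
\]
Hence
\[
H_t\omega=\Gamma_tL^k(\omega-\theta\mu)+\sum_h\Gamma_tP_h(\theta\nu_h)+\Gamma_t\psi .
\]
By Lemma \ref{l:weak} (i), the function $f:=\sup_t|\Gamma_t\psi|$ is integrable, so $\la|\{f>\la\}|\to0$ as $\la\to\infty$. Lemma \ref{l:reverse} and Lemma \ref{l:weak} (ii) then yield
\[
\omega(K)\leq C\Big(\|\omega-\theta\mu\|+\sum_h\|\theta\nu_h\|\Big)
\]
with $C$ independent of $\theta$. As the support of $\theta$ shrinks to $K$, the right-hand side tends to $C\sum_h|\nu_h|(K)$.
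\end{proof}

\section{The rank-one theorem for \texorpdfstring{$BV_X$}{BVX} functions}\label{s:rankone}
\subsection{H\"ormander families}
Theorem \ref{t:hormander} is a consequence of the following inequality.

\begin{proposition}\label{p:ineq}
Let $m\geq2$, let $X$ satisfy H\"ormander's condition in $\Omega$ and let $x_0\in\Omega$. There exist a neighborhood $U$ of $x_0$ and $C>0$ such that
\[
|X_1v_1|(E)\leq C\Big(|X_1v_1-X_2v_2|+\sum_{j\neq1}|X_jv_1|+\sum_{j\neq2}|X_jv_2|\Big)(E)
\]
for all $(v_1,v_2)\in BV_{X,loc}(\Omega,\R^2)$ and all negligible Borel sets $E\subset U$.
\end{proposition}

\begin{proof}
After shrinking $\Omega$, the family has step at most $s$ for some $s$. Put $\mu:=X_1v_1$, and let $\nu_1,\dots,\nu_q$ be the measures $X_1v_1-X_2v_2$, $X_jv_1$ ($j\neq1$) and $X_jv_2$ ($j\neq2$).

For a real function $v\in BV_{X,loc}(\Omega)$ and any $j,l$, formula \eqref{e:binomial} gives
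\begin{equation}\label{e:curl}
X_j^s(X_lv)=\Big[\sum_{i=0}^{s-1}\binom si(\ad_{X_j}^iX_l)X_j^{s-1-i}\Big](X_jv)+(\ad_{X_j}^sX_l)v.
\end{equation}
The operator in square brackets belongs to $\DD_s$. The last term belongs to $\MM_{s-1}$ by \eqref{e:anyfield}, because $\ad_{X_j}^sX_l$ is a vector field.

For $j\neq1$ we apply \eqref{e:curl} to $X_j^s\mu=X_j^s(X_1v_1)$. For $j=1$ we write
\[
X_1^s\mu=X_1^s(X_1v_1-X_2v_2)+X_1^s(X_2v_2)
\]
and apply \eqref{e:curl} to the last term. We obtain operators $P_{jh}\in\DD_s$, independent of $v_1$ and $v_2$, such that
\[
X_j^s\mu-\sum_hP_{jh}\nu_h\in\MM_{s-1}\qquad\text{for all }j=1,\dots,m.
\]
By Lemma \ref{l:algebra} there are $k$ and $S_j\in\DD_{2k-s}$ such that
\[
\Big(\sum_iX_i^*X_i\Big)^k-\sum_jS_jX_j^s\in\DD_{2k-1}.
\]
Thus \eqref{e:PDE} holds with $P_h:=\sum_jS_jP_{jh}$, and Proposition \ref{p:singular} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hormander}]
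Let $E$ be a negligible Borel set on which $D^s_Xu$ is concentrated. Fix $x_0\in\Omega$ and a matrix $\Xi_0\in\R^{d\times m}$ of rank at least two. There are $B\in\R^{2\times d}$ and an invertible $A\in\R^{m\times m}$ such that $B\Xi_0A=(I_2\,|\,0)$. The fields $Y_j:=\sum_iA_{ij}X_i$ satisfy H\"ormander's condition, and
\[
D_Y(Bu)=B\si_uA\,|D_Xu|.
\]
Let $U$ and $C$ be given by Proposition \ref{p:ineq} for $Y$ and $x_0$. Let $\mathcal O$ be the set of matrices $\Xi$ such that $N:=B\Xi A$ satisfies
\[
|N_{11}|>C\Big(|N_{11}-N_{22}|+\sum_{j\neq1}|N_{1j}|+\sum_{j\neq2}|N_{2j}|\Big).
\]
This is an open neighborhood of $\Xi_0$. Proposition \ref{p:ineq}, applied to $Bu$ and to the set $E\cap U\cap\{\si_u\in\mathcal O\}$, shows that this set is $|D_Xu|$-null. Countably many of the products $U\times\mathcal O$ cover $\Omega\times\{\Xi:\operatorname{rank}\Xi\geq2\}$. Hence $\si_u$ has rank at most one $|D_Xu|$-a.e. on $E$. The rank is not zero, since $|\si_u|=1$.
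\end{proof}

\subsection{General families}
In the next two lemmas $0\leq k\leq n$, the sets $U\subset\R^k$ and $V\subset\R^{n-k}$ are open, and $F\subset V$ is compact. Points of $U\times V$ are written $(y,z)$, and the sets $U\times\{z\}$ are called \emph{slices}. When $k=0$, a field is tangent to a slice if it vanishes at that point.

\begin{lemma}\label{l:restrict}
Let $Y$ be a vector field on $U\times V$ that is tangent to $U\times\{z\}$ for all $z\in F$. If $u\in L^1_{loc}$ and $Yu$ is a measure, then
\[
Y(\chi_{U\times F}u)=Yu\res(U\times F).
\]
In particular, $|Yu|(U\times F)=0$ if $F$ is negligible.
\end{lemma}

\begin{proof}
Take smooth functions $\theta_\de:V\to[0,1]$ that equal $1$ near $F$, are supported in the $\de$-neighborhood of $F$ and satisfy $|\nabla\theta_\de|\leq C/\de$. The $z$-components of $Y$ are locally bounded by $C\dist(z,F)$. Hence the functions $Y\theta_\de$ are locally uniformly bounded, and they tend to $0$ pointwise as $\de\to0$. Now pass to the limit in $Y(\theta_\de u)=\theta_\de Yu+uY\theta_\de$.
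\end{proof}

\begin{lemma}\label{l:slices}
Assume that, for all $z\in F$, the fields $X_i$ are tangent to $U\times\{z\}$ and their restrictions $X_i^z$ satisfy H\"ormander's condition in $U$. If $u\in BV_{X,loc}(U\times V,\R^d)$, then $\si_u$ has rank one $|D^s_Xu|$-a.e. on $U\times F$.
\end{lemma}

\begin{proof}
For $k=n$ this is Theorem \ref{t:hormander}. For $k=0$, Lemma \ref{l:restrict} applied to the compact negligible subsets of $F$ gives $|D_X^su|(F)=0$. Let $0<k<n$. By Lemma \ref{l:restrict} we may replace $u$ with $\chi_{U\times F}u$. By exhausting $U$ we may also assume that $u$ is integrable and $D_Xu$ is finite.

Disintegrate $|D_Xu|=\int\mu_z\,d\eta(z)$, where $\eta$ is a measure on $F$ and the $\mu_z$ are probability measures on $U$ (see \cite[Theorem 2.28]{AFP}). Write $\eta=\vartheta\Leb^{n-k}+\eta^s$ with $\eta^s$ singular. The $z$-components of $X_i$ vanish on $U\times F$, so their gradients vanish a.e. on this set. Hence, for test functions $\varphi(y)$ and $\psi(z)$,
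\[
\dive(\varphi\psi X_i)=\psi\,\dive_y(\varphi X_i^z)\qquad\text{a.e. on }U\times F.
\]
Since $\psi$ is arbitrary, we get the following equality of measures in $z$:
\[
\Big(\int_U\varphi\,\si_u(\cdot,z)\,d\mu_z\Big)\eta=\big\langle D_{X^z}u(\cdot,z),\varphi\big\rangle\,\Leb^{n-k}\res F.
\]
Let $\varphi$ vary in a countable dense subset of $C^1_c(U)$. For $\eta^s$-a.e. $z$ we find $\si_u(\cdot,z)\mu_z=0$; since $|\si_u|=1$, this forces $\eta^s=0$. For a.e. $z\in F$ we find
\[
D_{X^z}u(\cdot,z)=\vartheta(z)\,\si_u(\cdot,z)\,\mu_z.
\]
Let $E\subset U\times F$ be a negligible Borel set on which $\si_u$ has rank at least two. Almost every section $E_z$ is negligible in $U$, so Theorem \ref{t:hormander} gives $\vartheta(z)\mu_z(E_z)=0$ for a.e. $z$. Integrating in $z$ yields $|D_Xu|(E)=0$.
\end{proof}

\begin{lemma}\label{l:hypersurface}
Let $X$ be any family on $\Omega$, let $f\in C^\infty(\Omega)$ and set $\Sigma:=\{f=0,\ \nabla f\neq0\}$. If $u\in BV_{X,loc}(\Omega,\R^d)$, then $\si_u$ has rank one $|D_Xu|$-a.e. on $\Sigma$.
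\end{lemma}

\begin{proof}
The field $Y:=(X_jf)X_i-(X_if)X_j$ is tangent to $\Sigma$. In coordinates that flatten $\Sigma$, Lemma \ref{l:restrict} gives $|Yu|(\Sigma)=0$. Thus the columns of $\si_u$ satisfy
\[
(X_jf)\,\si_u^i=(X_if)\,\si_u^j\qquad|D_Xu|\text{-a.e. on }\Sigma.
\]
This proves the claim outside $\Sigma_0:=\Sigma\cap\{X_1f=\dots=X_mf=0\}$.

It remains to show that $|X_iu|(\Sigma_0)=0$ for each $i$. For compact subsets of $\Sigma_0\cap\{X_i=0\}$ we use Lemma \ref{l:restrict} with $k=0$. Near a point of $\Sigma_0$ where $X_i\neq0$, choose coordinates $(y,z)\in U\times V\subset\R\times\R^{n-1}$ with $X_i=\partial_y$. The projection $F\subset V$ of a compact subset of $\Sigma_0$ consists of critical values of the projection $\Sigma\to V$. By Sard's theorem $F$ is negligible, and Lemma \ref{l:restrict} with $k=1$ gives $|X_iu|(U\times F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
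Let $x$ have property $\mathscr F$ and let $f$ be the corresponding minor. Then $f(x)=0$ by the definition of $r(x)$. Hence there is a multi-index $\alpha$ with $\partial^\alpha f(x)=0$ and $\nabla\partial^\alpha f(x)\neq0$. There are countably many pairs $(f,\alpha)$, so Lemma \ref{l:hypersurface} settles the points with property $\mathscr F$.

We now cover the points with property $\mathscr I$ by countably many sets to which Lemma \ref{l:slices} applies. The closed set $\{r=0\}$ and the open set $\{r=n\}$ correspond to $k=0$ and $k=n$. Let $x$ have property $\mathscr I$, with submanifold $N$ and $0<k:=r(x)<n$. Choose brackets $Z_1,\dots,Z_k$ that are independent at $x$; they are tangent to $N$. Choose a coordinate subspace $W\cong\R^{n-k}$ complementary to $T_xN$. For $q\in\mathbb Q^n$ and rational $\de>0$ consider
\[
\Psi(y,z):=e^{y_1Z_1}\circ\dots\circ e^{y_kZ_k}(q+z),\qquad y\in\R^k,\ z\in W,\quad |y|,|z|<\de.
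\]
If $\de$ is small and $q$ is then chosen close to $x$, the map $\Psi$ is a diffeomorphism onto a neighborhood of $x$ on which $Z_1,\dots,Z_k$ are independent. The slice through $x$ is reached from $x$ by following the fields $\pm Z_j$ for a total time at most $2k\de$. For small $\de$ it is therefore an open subset of $N$, and the $X_i$ are tangent to it.

Only countably many charts $\Psi$ arise. In each of them, the $z$ such that all the $X_i$ are tangent to the slice at $z$ form a relatively closed set, hence a countable union of compact sets. On each such slice H\"ormander's condition holds, because $Z_1,\dots,Z_k$ are tangent to it and independent. Lemma \ref{l:slices} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:DC}]
Necessity follows from Theorem \ref{t:counter}, which is proved in the next section. Let $M$ be quasi-analytic and let $X$ have coefficients in $C^M$.

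Log-convexity gives $M_jM_k\leq M_{j+k}$, so the class associated with a weight is an algebra. Each minor $f$ of a matrix of brackets is a polynomial in the derivatives, up to some order $l$, of the coefficients of $X$. Hence $f\in C^{M'}$ for the weight $M'_k:=M_{k+l}/M_l$, which is again quasi-analytic. Apply the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hor} on lines: if $f$ vanishes to infinite order at $x$, then it vanishes on every ball in $\Omega$ centered at $x$.

Consequently, if $x$ does not have property $\mathscr F$, then $r\leq r(x)$ near $x$. Since $r$ is lower semicontinuous, it is constant near $x$, and $x$ has property $\mathscr I$ by Frobenius' theorem. Theorem \ref{t:general} thus applies at every point.
\end{proof}

\section{Smooth vector fields without the rank-one property}\label{s:counter}
In this section $m\geq2$ and $M$ is a weight that is not quasi-analytic. Constants denoted by $C$ depend only on $m$, and $e_1,\dots,e_m$ is the standard basis of $\R^m$.

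We need mollifiers with finite norm $\|\cdot\|_M$. By \cite[Theorem 1.3.5]{Hor}, if $t_0\geq t_1\geq\dots>0$ is summable, there is a smooth $\rho\geq0$ supported in $[0,\sum t_j]$ with $\int\rho=1$ and $|\rho^{(k)}|\leq2^k/(t_0\cdots t_k)$. Take $t_0$ small and $t_j:=\min\{t_0,2M_{j-1}/M_j\}$. This gives mollifiers on $\R$ with arbitrarily small support and $\|\rho\|_M<\infty$.

Since $M_jM_k\leq M_{j+k}$, we have $\|f\otimes g\|_M\leq\|f\|_M\|g\|_M$ for functions of separate variables. Hence such mollifiers exist in every dimension, and we use only these. Note that $\|f*\rho\|_M\leq\|f\|_1\|\rho\|_M$.

\subsection{A construction on the line}
The first lemma provides the shifts in the variable $z$. It is essential that the bound $\Lambda$ does not depend on the size $\kappa$ of the shifts.

\begin{lemma}\label{l:line}
For every $\eta>0$ there is $\Lambda\geq1$ with the following property. Given a bounded open interval $J$ and $\kappa>0$, there exist $\beta_1,\dots,\beta_m,g\in C_c^\infty(J)$, $c\in C_c^\infty(J,\R^m)$ and a finite union of intervals $J'\subset J$ such that
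\[
\|\beta_i\|_M\leq\kappa,\qquad|\beta_i'|\leq\tfrac12,\qquad|g|\leq1,\qquad|c|\leq\Lambda,\qquad|J'|=\tfrac12|J|
\]
and, denoting by $\Phi_i^t$ the flow of $\beta_i\partial_z$ and setting $\Phi_i:=\Phi_i^1$,
\begin{align}
&\int_J|g-(2\chi_{J'}-1)|\,dz<\eta|J|,\label{e:line1}\\
&\int_J\big(|g\circ\Phi_i-g|+|c\circ\Phi_i-c-g\,e_i|\big)\,dz<\eta|J|\qquad(i=1,\dots,m).\label{e:line2}
\end{align}
\end{lemma}

\begin{proof}
The bound on $\beta_i'$ implies $1/2\leq\Phi_i'\leq2$, so the left-hand sides of \eqref{e:line1} and \eqref{e:line2} are continuous in $(g,c)\in L^1$. It is therefore enough to find measurable $g$ and $c$, which can be cut off and mollified afterwards.

Let $N\geq2$ be an integer, to be chosen in terms of $m$ and $\eta$ only. Assume that $J=(0,h_0)$ and put $\de_0:=h_0$. We shall choose $h_1,\dots,h_m>0$ recursively. Once $h_i$ is chosen, we set
\[
\de_i:=N^ih_i,\qquad S_i(z):=(-1)^{\lfloor z/\de_i\rfloor},\qquad T_i(z):=\frac{\dist(z,2\de_i\Z)}{h_i}.
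\]
The functions $S_i$ and $T_i$ have period $2\de_i$, and they satisfy $0\leq T_i\leq N^i$ and $T_i'=S_i/h_i$ a.e.

Suppose that $h_0,\dots,h_{i-1}$ have been chosen. Put $\pi_i:=S_1\cdots S_{i-1}$, with $\pi_1:=1$, and $\varrho_i:=N^{-m-1}\de_{i-1}$. By the divisibility condition \eqref{e:divide} below, $\pi_i$ is constant on each component of $J\setminus\de_{i-1}\Z$. Mollifying a step function, we find $\widetilde\pi_i\in C_c^\infty(J)$ with $\|\widetilde\pi_i\|_M<\infty$ that equals $\pi_i$ at all points of $J$ at distance at least $2\varrho_i$ from $\de_{i-1}\Z$. Now choose $h_i\leq\varrho_i$ so small that $\beta_i:=h_i\widetilde\pi_i$ satisfies the required bounds, and such that
\begin{equation}\label{e:divide}
h_{i-1}\text{ is an integer multiple of }2\de_i.
\end{equation}

Define
\[
g:=S_1\cdots S_m,\qquad c^j:=T_j\,S_{j+1}\cdots S_m\quad(j=1,\dots,m),
\]
and let $J':=J\cap\{g=1\}$. Then $|c|\leq\Lambda:=\sqrt m\,N^m$ and $g=2\chi_{J'}-1$ on $J$. The interval $J$ is a union of periods of $S_m$, on each of which $\pi_m$ is constant. Hence $|J'|=|J|/2$.

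To prove \eqref{e:line2}, fix $i$ and split $J$ into the sets
\begin{align*}
J_1&:=\{z\in J:\dist(z,\de_{i-1}\Z)<3\varrho_i\},\\
J_2&:=\{z\in J\setminus J_1:\dist(z,\de_i\Z)\leq h_i\},\qquad J_3:=J\setminus(J_1\cup J_2).
\end{align*}
We have $|J_1|\leq6N^{-m-1}|J|$ and $|J_2|\leq2N^{-i}|J|$. On $J_1$ the integrand in \eqref{e:line2} is at most $CN^m$.

For $z\notin J_1$ we have $\Phi_i(z)=z+\pi_i(z)h_i$. This shift does not change $S_j$ for $j<i$, because it crosses no point of $\de_{i-1}\Z$. By \eqref{e:divide} it does not change $S_j$ or $T_j$ for $j>i$. Thus $c^j$ is unchanged for $j>i$, and $c^i$ changes by at most $1$. Since $|c^j|\leq N^{i-1}$ for $j<i$, the integrand is at most $CN^{i-1}$ on $J_2$.

On $J_3$ the function $S_i$ is unchanged as well. There $g\circ\Phi_i=g$ and
\[
c^i\circ\Phi_i-c^i=\pi_iS_iS_{i+1}\cdots S_m=g,\qquad|c^j\circ\Phi_i-c^j|\leq\frac{h_i}{h_j}\leq\frac1N\quad(j<i).
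\]
So the integrand is at most $C/N$ on $J_3$. Altogether the integral is at most $C|J|/N$, and we take $N>C/\eta$.
\end{proof}

\subsection{The basic perturbation}
A \emph{box} is a product $Q\times J$ of an open cube $Q\subset\R^m$ with sides parallel to the axes and a bounded open interval $J$. For a smooth $b:\R^{m+1}\to\R^m$ we write
\[
D_bw:=\nabla_xw+\partial_zw\otimes b
\]
for the derivative of $w$ along the fields $\partial_{x_i}+b_i\partial_z$.

\begin{lemma}\label{l:box}
Let $R$ be a box and let $\ep\in(0,1)$. There exist $b,w\in C_c^\infty(R,\R^m)$ and a finite union $R'\Subset R$ of boxes with disjoint closures and diameters less than $\ep$, such that
\begin{itemize}
\item[(i)] $\|b_i\|_M\leq\ep$ for all $i$, $|w|\leq\ep$, and $b=0$ on $R'$;
\item[(ii)] $(1-\ep)|R|\leq2|R'|\leq|R|$;
\item[(iii)] $\|D_bw-(2\chi_{R'}-\chi_R)I_m\|_1\leq\ep|R|$.
\end{itemize}
\end{lemma}

\begin{proof}
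We may assume that $R=(0,l)^m\times J$. Let $\eta\in(0,1/2)$ be small in terms of $\ep$ and $m$, and let $\Lambda$ be given by Lemma \ref{l:line}. Fix an integer $N\geq\Lambda/\eta$ so large that $\ell:=l/N$ satisfies $\ell(\Lambda+\sqrt m)\leq\ep$. Put $\tau:=1/N$.

We call \emph{cells} the cubes $\ell(p+[0,1)^m)$ with $p\in\{1,\dots,N-2\}^m$. In each cell we write $x=\ell(p+y)$ with $y\in[0,1)^m$, and we distinguish
\begin{itemize}
\item the \emph{core}, where $y_j<1-\tau$ for all $j$;
\item the \emph{$i$-th wall}, where $y_i\geq1-\tau$ and $y_j<1-\tau$ for all $j\neq i$;
\item the \emph{corner region}, where at least two coordinates are $\geq1-\tau$.
\end{itemize}
The union $Q'$ of the cores satisfies $|(0,l)^m\setminus Q'|\leq C\eta\,l^m$.

\emph{Step 1: definition of $b$ and $R'$.} Take a mollifier $\rho$ on $\R$ supported in $(-\ell\tau/2,\ell\tau/2)$ and set
\[
\phi(t):=\sum_{p=1}^{N-2}\rho\big(t-\ell(p+1-\tau/2)\big).
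\]
Take also $\theta\in C_c^\infty(0,l)$ with $\theta=1$ on $[\ell,l-\ell]$ and $\|\theta\|_M<\infty$. Only now we apply Lemma \ref{l:line}, with $\kappa$ so small that the functions
\[
b_i(x,z):=\beta_i(z)\,\phi(x_i)\prod_{j\neq i}\theta(x_j)
\]
satisfy $\|b_i\|_M\leq\ep$. Over the cores $b=0$. Over an $i$-th wall $b=\phi(x_i)\beta_i(z)e_i$.

Let $R'\subset Q'\times J'$ be a finite union of boxes as in the statement, with $|(Q'\times J')\setminus R'|\leq\eta|R|$. Then $b=0$ on $R'$, and (ii) holds if $\eta$ is small.

\emph{Step 2: a piecewise smooth map.} For $x=\ell(p+y)$ in a core or in a wall, and $z\in J$, define
\[
v(x,z):=\ell\big(c(\zeta)+g(\zeta)\,y\big),
\]
where $\zeta:=z$ over the core and
\[
\zeta:=\Phi_i^{-t(x_i)}(z),\qquad t(x_i):=\int_{\ell p_i}^{x_i}\phi,
\]
over the $i$-th wall. Set $v:=0$ elsewhere. Then $v$ has compact support in $R$, and $|v|\leq\ell(\Lambda+\sqrt m)\leq\ep$.

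Over each core and wall, $\zeta$ is constant along the integral curves of all the fields $\partial_{x_j}+b_j\partial_z$. Hence $D_bv=g(\zeta)I_m$ there. By \eqref{e:line1} and the choice of $R'$, the absolutely continuous part of $D_bv$ is within $C\eta|R|$, in $L^1$, of
\[
f:=(2\chi_{R'}-\chi_R)I_m.
\]

\emph{Step 3: the jumps.} The map $v$ jumps only across hyperplanes of the form $\{x_j=\text{const}\}$. Hence $\partial_zv$ is a bounded function, and the mass of the singular part of $D_bv$ is the surface integral of the modulus of the jump. There is no jump between the core and the walls of the same cell, because $t(x_i)=0$ for $y_i\leq1-\tau$.

Consider the face $\{y_i=1\}$ between the $i$-th wall of the cell $p$ and the core of the cell $p+e_i$. On this face $t(x_i)=1$, so the jump at the point with $z=\Phi_i(\zeta)$ is
\[
\ell\,\big[(c\circ\Phi_i-c-g\,e_i)(\zeta)+(g\circ\Phi_i-g)(\zeta)\,(y-e_i)\big].
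\]
There are at most $mN^m$ such faces, each of area at most $\ell^{m-1}$ in $\R^m$. By \eqref{e:line2} and $\Phi_i'\leq2$, their total contribution is at most $C\eta N^m\ell^m|J|=C\eta|R|$.

All the other jumps lie over the boundaries of the corner regions or over the boundary of the union of the cells. These sets have total area at most
\[
C(\tau N^m+N^{m-1})\ell^{m-1}=2CN^{m-1}\ell^{m-1}.
\]
Since $|v|\leq C\Lambda\ell$, they contribute at most $C\Lambda|R|/N\leq C\eta|R|$. We have proved that $\|D_bv-f\Leb^{m+1}\|\leq C\eta|R|$.

\emph{Step 4: smoothing.} Let $w:=v*\rho'$, where $\rho'$ is a mollifier on $\R^{m+1}$. Then $|w|\leq\ep$. As the support of $\rho'$ shrinks to the origin, $f*\rho'\to f$ in $L^1$ and
\[
D_bw-(D_bv)*\rho'=(\partial_zv*\rho')\otimes b-(\partial_zv\otimes b)*\rho'\to0\qquad\text{in }L^1.
\]
We can therefore achieve $w\in C_c^\infty(R,\R^m)$ and $\|D_bw-f\|_1\leq C\eta|R|$. This gives (iii) for small $\eta$.
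\end{proof}

\subsection{The iteration}
\begin{proof}[Proof of Theorem \ref{t:counter}]
We may assume that $\ep<1$. Put $n:=m+1$.

\emph{Step 1: proof of} (i). Let $R_0:=(0,1)^n$. Suppose that $R_k$ is a finite union of boxes with disjoint closures, and that $w^j$ has been defined for $j<k$. Choose $\ep_k>0$ such that
\begin{equation}\label{e:epsk}
\ep_k\leq4^{-k-1}\ep\qquad\text{and}\qquad\ep_k\sum_{j<k}2^j\|\partial_zw^j\|_1\leq2^{-k}.
\end{equation}
Apply Lemma \ref{l:box} with $\ep_k$ to each box of $R_k$. Summing the resulting maps we get $b^k,w^k\in C_c^\infty(R_k,\R^m)$, and the union of the resulting sets is $R_{k+1}\Subset R_k$. Define
\[
a:=\sum_{k\geq0}b^k,\qquad u:=\sum_{k\geq0}2^kw^k,\qquad K:=\bigcap_{k\geq0}\overline{R_k}.
\]
Then $a$ is smooth and $\|a_i\|_M\leq\ep/3$. The series defining $u$ converges uniformly and is locally finite outside $K$. Thus $u$ is continuous, compactly supported, and smooth outside $K$. The set $K$ is compact and totally disconnected. It is negligible, because
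\begin{equation}\label{e:mass}
\tfrac23\leq\prod_{j<k}(1-\ep_j)\leq2^k|R_k|\leq1.
\end{equation}

For $j<k$ the map $b^j$ vanishes on $R_k$, which contains the support of $w^k$. Hence $f^k:=D_aw^k-(2\chi_{R_{k+1}}-\chi_{R_k})I_m$ satisfies
\[
\|f^k\|_1\leq\ep_k+C\|\partial_zw^k\|_1\sum_{j>k}\ep_j.
\]
By \eqref{e:epsk}, $\sum_k2^k\|f^k\|_1<\infty$. The main terms telescope:
\[
D_a\Big(\sum_{j<k}2^jw^j\Big)=(2^k\chi_{R_k}-\chi_{R_0})I_m+\sum_{j<k}2^jf^j.
\]
By \eqref{e:mass}, a subsequence of $2^k\chi_{R_k}\Leb^n$ converges weakly$^*$ to a measure $\mu\geq0$ of mass at least $2/3$ concentrated on $K$. Passing to the limit,
\[
D_au=I_m\,\mu+\Big(\sum_{j\geq0}2^jf^j-\chi_{R_0}I_m\Big)\Leb^n.
\]
This proves (i) for the fields $X_i=\partial_{x_i}+a_i\partial_z$.

\emph{Step 2: proof of} (ii). We replace $a_2$ with $a_2+\sum_k\psi_k$, where the functions $\psi_k\in C_c^\infty(\R^n\setminus K)$ satisfy
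\begin{equation}\label{e:psik}
\sum_k\big(\|\psi_k\|_M+\|\psi_k\partial_zu\|_1\big)<\ep/2.
\end{equation}
The series $\sum_k\psi_k$ converges in $C^1$. So this change adds to the distribution $X_2u$ the integrable function $\sum_k\psi_k\partial_zu$, and (i) is preserved.

Write $\ad_{X_1}^jX_2=\gamma_j\partial_z$ for $j\geq1$. H\"ormander's condition holds wherever $\gamma_1,\dots,\gamma_{n+1}$ do not all vanish. We claim that, on a given closed ball $B\subset\R^n\setminus K$, this can be achieved by adding to $a_2$ one function $\psi$ for which both norms in \eqref{e:psik} are arbitrarily small.

Let $\mathcal P\cong\R^{n+2}$ be the space of polynomials in $x_1$ of degree at most $n+1$. Convolution with a mollifier $\rho$ is a bijection of $\mathcal P$. Take a slightly larger ball $B'\Subset\R^n\setminus K$ and $\rho$ with small support. For $q=q_0*\rho\in\mathcal P$, put $\psi_q:=(\chi_{B'}q_0)*\rho$. Then $\psi_q\in C_c^\infty(\R^n\setminus K)$ depends linearly on $q$, both its norms are finite, and $\psi_q=q$ near $B$. Adding $\psi_q$ to $a_2$ turns $\gamma_j$, near $B$, into
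\[
\gamma_j+(X_1-\partial_za_1)^jq=\gamma_j+q^{(j)}+\sum_{i<j}\alpha_{ij}\,q^{(i)},
\]
where the $\alpha_{ij}$ are smooth functions independent of $q$. Suppose that these expressions vanish at some $(x,z)\in B$ for all $j=1,\dots,n+1$. Solving recursively for $q'(x_1),\dots,q^{(n+1)}(x_1)$ shows that $q$ is a smooth function of $(x,z)$ and $q(x_1)$. Such $q$ lie in the image of a smooth map from $\R^{n+1}$ to $\mathcal P$, which is negligible. Any small $q$ outside this image proves the claim.

Now cover $\R^n\setminus K$ by closed balls $B_1,B_2,\dots$ disjoint from $K$, and choose $\psi_k$ recursively by applying the claim to $B_k$. The condition obtained on $B_k$ is stable under changes of $a_2$ that are small in $C^{n+1}$. If the norms of the $\psi_k$ decrease fast enough, then \eqref{e:psik} holds and all these conditions persist in the limit.

\emph{Step 3: proof of} (iii). The fields are bounded, so the Euclidean distance is at most a multiple of the Carnot--Carath\'eodory distance. Conversely, fix $p\in\R^n$ and $r>0$. Since $K$ is totally disconnected, there is $t\in(0,r)$ such that $p':=e^{tX_1}(p)\notin K$. By (ii) and the Chow--Rashevskii theorem, the Carnot--Carath\'eodory ball $B(p',r)$ contains a Euclidean neighborhood $O$ of $p'$. Then $e^{-tX_1}(O)$ is a Euclidean neighborhood of $p$ contained in $B(p,3r)$. Hence the two topologies coincide. The set of points at finite distance from $p$ is then open and closed, so it is all of $\R^n$.
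\end{proof}

\appendix
\section{Powers of the generators of a nilpotent Lie algebra}\label{s:appendix}
We deduce Lemma \ref{l:algebra} from a finiteness property of enveloping algebras. The argument in Step 1 is standard in the theory of integrable modules, cf. \cite[Chapter 3]{Kac}. A dual statement, on functions annihilated by powers of the generators of a nilpotent group, is due to G.~Antonelli and E.~Le~Donne \cite{ALD}.

\begin{proof}[Proof of Lemma \ref{l:algebra}]
Let $\mathfrak f$ be the free nilpotent Lie algebra of step $s$ with generators $\xi_1,\dots,\xi_m$. Its enveloping algebra $\mathcal U$ is the quotient of the free associative algebra on $\xi_1,\dots,\xi_m$ by the two-sided ideal generated by the brackets of length $s+1$. It is graded by the length of words. Consider the graded left ideal $\mathcal J:=\sum_j\mathcal U\xi_j^s$ and the module $\mathcal V:=\mathcal U/\mathcal J$.

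\emph{Step 1: $\mathcal V$ is finite-dimensional.} Let $\mathcal N$ be the set of $\zeta\in\mathfrak f$ that act locally nilpotently on $\mathcal V$, meaning that each vector is annihilated by some power of $\zeta$. The derivation $\ad_{\xi_j}$ is nilpotent on $\mathfrak f$, hence locally nilpotent on $\mathcal U$. By \eqref{e:binomial}, for each $a\in\mathcal U$ we have $\xi_j^Na\in\mathcal J$ when $N$ is large. Thus $\xi_j\in\mathcal N$, and $e^{t\xi_j}$ is a well-defined linear automorphism of $\mathcal V$. Again by \eqref{e:binomial},
\[
e^{t\xi_j}\,\zeta\,e^{-t\xi_j}=e^{t\ad_{\xi_j}}\zeta\qquad\text{on }\mathcal V,\text{ for all }\zeta\in\mathfrak f.
\]
So $\mathcal N$ is invariant under $e^{t\ad_{\xi_j}}$. Its linear span is then invariant under every $\ad_{\xi_j}$ and contains the generators, hence it equals $\mathfrak f$.

Choose a basis $\zeta_1,\dots,\zeta_D$ of $\mathfrak f$ contained in $\mathcal N$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal V$ is spanned by $\R[\zeta_1]\cdots\R[\zeta_D]\cdot1$. Applying $\R[\zeta_i]$ to a finite-dimensional subspace of $\mathcal V$ generates a finite-dimensional subspace. This proves the claim.

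\emph{Step 2: conclusion.} Since $\mathcal V$ is graded and finite-dimensional, there is $k\geq s$ such that $\mathcal J$ contains all words of length $2k$. In the free associative algebra, each such word is therefore a linear combination of elements of degree $2k$ of the form
\[
W\xi_j^s\qquad\text{or}\qquad W'ZW'',
\]
where $W,W',W''$ are words and $Z$ is a bracket of length $s+1$. Substitute $X_j$ for $\xi_j$. Elements of the first kind become operators in $\DD_{2k-s}X_j^s$. In those of the second kind, $Z$ becomes a vector field, which lies in $\DD_s$ by \eqref{e:anyfield}. They therefore become operators in $\DD_{2k-1}$. Multiplying by smooth coefficients and summing gives one inclusion of the lemma; the other follows from \eqref{e:rules}.
\end{proof}

\end{document}
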